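\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\h}{H}
\newcommand{\BPic}{\mathbf{Pic}}
\newcommand{\kb}{{\bar k}}
\newcommand{\Kb}{{\bar K}}

\begin{document}
\title{Cuspidalization of $l$-adic sections by extracting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, with algebraic closure $\kb$ and
Galois group $G_k=\Gal(\kb/k)$, and let $l$ be a prime. Attached to a smooth
geometrically connected curve $Y/k$ with a geometric point $\bar x$ is the
exact sequence
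\[
(\ast_Y)\qquad 1\to \h_1(Y_\kb,\mathbb Z_l)\to \pi_1^{[ab,l]}(Y,\bar x)\to G_k\to 1,
\]
in which the geometric part of the \'etale fundamental group has been replaced
by its maximal abelian pro-$l$ quotient. Throughout, $X/k$ is a smooth, proper,
geometrically connected curve, $D\subset X$ is a reduced divisor,
$U=X\setminus D$, and $\bar x$ is a geometric point of $U$. Sections are
continuous homomorphisms. The $l$-adic cuspidalization problem asks:
\medskip

does every section of $(\ast_X)$ come from a section of $(\ast_U)$?
\medskip

This is an abelian analogue of a lifting property predicted by Grothendieck's
section conjecture and studied by Sa\"idi \cite{Sai}. Borne and Emsalem
\cite{BE} gave a criterion for a positive answer. We give a short proof of
their criterion, in the following stronger form.

\begin{thm}\label{main}
Let $k'/k$ be a finite Galois extension over which all the geometric points of
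$D$ are rational, and suppose that $l$ does not divide $[k':k]$. Suppose that,
for some integer $N\geq1$ prime to $l$, the divisor $D$ lies in the fibre of
\[
X\to\BPic^1_{X/k}\xrightarrow{\times N}\BPic^N_{X/k}
\]
over a $k$-rational point $p$. Then the epimorphism
$\pi_1^{[ab,l]}(U,\bar x)\to\pi_1^{[ab,l]}(X,\bar x)$ has a section. In
particular, every section of $(\ast_X)$ lifts to a section of $(\ast_U)$.
\end{thm}

Th\'eor\`eme 1 of \cite{BE} is the last assertion, under two more hypotheses:
$k$ is finitely generated over $\mathbb Q$, and a certain torsor under the
generalized Jacobian satisfies an $l$-divisibility condition (see
Remark~\ref{automatic}). We need neither.

The proof runs as follows. The hypotheses provide units on $U_\kb$, indexed by
the pairs of cusps and permuted by $G_k$. The group $\pi_1^{[ab,l]}(U,\bar x)$
acts on the set of compatible systems of $l$-power roots of these units. The
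kernel of its projection to $\pi_1^{[ab,l]}(X,\bar x)$ acts simply
transitively on that set. So the stabilizer of any one system maps
isomorphically onto $\pi_1^{[ab,l]}(X,\bar x)$.

The only tool is Kummer theory for the field $\kb(X)$. By comparison, the proof
in \cite{BE} first gets one section of $(\ast_U)$ from a theorem of Harari and
Szamuely \cite{HS}. It then splits the Galois module $\h_1(U_\kb,\mathbb Z_l)$,
by means of \'etale cohomology with supports and Jannsen's $l$-adic
Abel--Jacobi map \cite[\S9]{Jan}. The stabilizer argument replaces both steps.

The second theorem of \cite{BE} is the equivalence of (a) and (c) below. It
plays no part in our proof of Theorem~\ref{main}, but it too has a short proof
by Kummer theory, in which a computation with one function replaces the
derived category argument of \cite{BE}.

\begin{thm}\label{pure}
Suppose that $k$ is finitely generated over $\mathbb Q$, and that the geometric
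points of $D$ are rational over a finite Galois extension $k'/k$ of degree
prime to $l$. The following are equivalent:
\begin{enumerate}
\item[(a)] for all $z,w\in D(\kb)$, the class of $z-w$ in the Jacobian of $X$
has finite order prime to $l$;
\item[(b)] $\pi_1^{[ab,l]}(U,\bar x)\to\pi_1^{[ab,l]}(X,\bar x)$ has a section;
\item[(c)] $\h_1(U_\kb,\mathbb Z_l)\to\h_1(X_\kb,\mathbb Z_l)$ has a
$G_k$-equivariant section.
\end{enumerate}
\end{thm}

The closest earlier method is that of Esnault and Wittenberg \cite[\S3]{EW}.
They describe abelian birational sections as Galois actions on radicals, and
obtain such a section from an equivariant splitting of
$\kb(X)^*\to\kb(X)^*/\kb^*$. Our argument is a relative version of this idea,
with $\pi_1^{[ab,l]}(X,\bar x)$ in the place of $G_k$. The use of a rational
zero-cycle to choose functions equivariantly goes back to Colliot-Th\'el\`ene
and Sansuc \cite[Prop.~2.2.2]{CTS}. Splitting $\h^1(U_\kb)$ by Kummer classes
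of units is classical for modular curves, and passing to a stabilizer is the
Frattini argument of group theory. Finally, Borne, Emsalem and Stix \cite{BES}
also treat cusps with torsion differences, using torsors under tori and their
arithmetic Chern classes. They show that the obstruction to lifting a section
along the torsor defined by the generalized Jacobian is killed by the index of
$D$, which is a cohomological counterpart of the role of $[k':k]$ here. Their
main theorem, over $\mathbb Q$, concerns the larger cuspidally central quotient
of $\pi_1(U,\bar x)$, and is not reproved here.

Section~\ref{radicals} fixes notation, and Section~\ref{proof} proves
Theorem~\ref{main}. Section~\ref{purity} contains the proof of
Theorem~\ref{pure} and two examples.

\section{Abelian coverings and radicals}\label{radicals}

\subsection{Translation into Galois theory}

Put $S=D(\kb)$. Both theorems are trivial if $S$ is empty, so we assume that it
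is not, and fix a point $o\in S$. Put $K=k(X)$ and $\Kb=\kb(X)$, and let
$\Omega$ be an algebraic closure of $\Kb$. We write $v_x$ for the valuation of
$\Kb$ at $x\in X(\kb)$. \emph{The letter $m$ always denotes one of the powers
$1,l,l^2,\dots$ of $l$.}

For $Y=X$ or $U$, let $L_Y\subset\Omega$ be the maximal abelian pro-$l$
extension of $\Kb$ unramified at all points of $Y(\kb)$. It is Galois over $K$.
A change of base point replaces $(\ast_U)$ and $(\ast_X)$ by compatibly
isomorphic sequences, so we may take $\bar x=\Spec\Omega$. Then, by
\cite[V, Prop.~8.2]{SGA1}, $(\ast_Y)$ is the sequence
\[
1\to\Gal(L_Y/\Kb)\to\Gal(L_Y/K)\to G_k\to1 .
\]
We put $\Pi_Y=\Gal(L_Y/K)$. The restriction map $\Pi_U\to\Pi_X$ is onto, with
kernel
\[
I=\Gal(L_U/L_X).
\]
The group $\Pi_U$ acts on $S$ through $G_k$, and $I$ acts trivially on $S$.

\subsection{Kummer theory}

Every finite abelian $l$-extension of $\Kb$ is a compositum of extensions
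$\Kb(y)$ with $y^m=g\in\Kb^*$. Since the units of $\kb[[t]]$ are $m$-th powers,
the ramification index of $\Kb(y)/\Kb$ at $x$ is
\begin{equation}\label{ram}
m/\gcd(m,v_x(g)).
\end{equation}
Hence $L_Y$ is generated over $\Kb$ by the radicals $y$ that it contains, and
\begin{equation}\label{kummer}
y\in L_Y\iff m\mid v_x(g)\ \text{ for all }x\in Y(\kb).
\end{equation}

\section{Cuspidalization of sections}\label{proof}

\subsection{A sufficient condition for splitting}

We shall deduce Theorem~\ref{main} from the following statement.

\begin{prop}\label{split}
Suppose that there is a $G_k$-invariant divisor $E$ on $X_\kb$, of degree $M$
prime to $l$, such that $Mz-E$ is principal for every $z\in S$. Then
$\Pi_U\to\Pi_X$ has a section.
\end{prop}

Given such an $E$, we can choose functions $f_z\in\Kb^*$, for $z\in S$, with
\begin{equation}\label{functions}
\dv f_z=Mz-E,\qquad \sigma(f_z)=f_{\sigma z}\quad(\sigma\in G_k).
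\end{equation}
Indeed, pick one point $z$ in each $G_k$-orbit. The divisor $Mz-E$ is defined
over $k(z)$ and principal over $\kb$. As Riemann--Roch spaces commute with
extension of the ground field, it is the divisor of some $f_z\in k(z)(X)^*$.
The stabilizer of $z$ in $G_k$ fixes $f_z$, so we may define
$f_{\sigma z}=\sigma(f_z)$ on the rest of the orbit.

\subsection{Systems of roots}

Let $R$ be the set of families $u=(u_m(z,w))$ of elements of $\Omega^*$,
indexed by the powers $m$ of $l$ and the pairs $(z,w)\in S^2$, such that
\[
u_1(z,w)=f_z/f_w,\qquad u_{lm}(z,w)^l=u_m(z,w),
\]
\[
u_m(z,w)\,u_m(w,t)=u_m(z,t)
\]
for all $m$ and all $z,w,t\in S$. The last condition amounts to $u_m(o,o)=1$
and $u_m(z,w)=u_m(z,o)/u_m(w,o)$. So to give an element of $R$ is to choose,
independently for each $z\neq o$, a compatible sequence $(u_m(z,o))_m$ of
$m$-th roots of $f_z/f_o$. In particular $R$ is not empty.

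Since $\dv(f_z/f_w)=M(z-w)$, all the $u_m(z,w)$ lie in $L_U$, by
\eqref{kummer}. By \eqref{functions}, the formula
\[
(\gamma u)_m(z,w)=\gamma\bigl(u_m(\gamma^{-1}z,\gamma^{-1}w)\bigr)
\]
therefore defines an action of $\Pi_U$ on $R$.

\begin{lem}\label{key}
The subgroup $I$ acts simply transitively on $R$.
\end{lem}

\begin{proof}
\emph{The action is free.} Suppose that $\tau\in I$ fixes $u\in R$, so that it
fixes every $u_m(z,w)$. Let $y\in L_U$ satisfy $y^m=g\in\Kb^*$. As $M$ is prime
to $l$, there are integers $a_z$, for $z\in S\setminus\{o\}$, with
$v_z(g)+Ma_z\equiv0\pmod m$. Put
\[
y'=y\prod_{z\neq o}u_m(z,o)^{a_z},\qquad\text{so that}\qquad
(y')^m=g\prod_{z\neq o}(f_z/f_o)^{a_z}.
\]
The valuation of $(y')^m$ is divisible by $m$ on $U(\kb)$ by \eqref{kummer},
and on $S\setminus\{o\}$ by the choice of the $a_z$. It is then divisible by
$m$ at $o$ as well, because a principal divisor has degree $0$. Thus
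$y'\in L_X$ by \eqref{kummer}. So $\tau$ fixes $y'$, and hence $y$. Such
elements $y$ generate $L_U$ over $\Kb$, so $\tau=1$.

\emph{The action is transitive.} For $z\in S\setminus\{o\}$, let
$I_z\subset\Gal(L_U/\Kb)$ be the inertia group at $z$. It lies in $I$, since
$L_X$ is unramified at $z$. For $w\neq z$ we have $v_z(f_w/f_o)=0$, so by
\eqref{ram} the group $I_z$ fixes all $m$-th roots of $f_w/f_o$. On the other
hand $v_z(f_z/f_o)=M$ is prime to $l$. By \eqref{ram}, an $m$-th root of
$f_z/f_o$ generates an extension of degree $m$ totally ramified at $z$, so
$I_z$ permutes these $m$-th roots transitively. Being compact, $I_z$ is also
transitive on the compatible sequences of roots of $f_z/f_o$. We can therefore
carry any element of $R$ to any other by adjusting one $z$ at a time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
Choose $u\in R$. Its stabilizer is the subgroup
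\[
H=\{\gamma\in\Pi_U:\ \gamma(u_m(z,w))=u_m(\gamma z,\gamma w)
\text{ for all }m,z,w\}.
\]
It is closed, since both sides of each equation are locally constant in
$\gamma$. By Lemma~\ref{key}, $H\cap I=1$ and $IH=\Pi_U$. So
$H\to\Pi_U/I=\Pi_X$ is a continuous bijective homomorphism of profinite groups.
Its inverse is the required section.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{end}

By hypothesis, the divisors $Nz$, for $z\in S$, all have class $p$, so they are
linearly equivalent on $X_\kb$. Hence the $G_k$-invariant divisor
\[
E=\sum_{\sigma\in\Gal(k'/k)}N\,\sigma(o),
\]
whose degree $M=N[k':k]$ is prime to $l$, is linearly equivalent to $Mz$ for
every $z\in S$. Proposition~\ref{split} gives a section
$\theta:\Pi_X\to\Pi_U$. If $s$ is a section of $(\ast_X)$, then
$\theta\circ s$ is a section of $(\ast_U)$ lifting $s$. \qed

\begin{rem}\label{automatic}
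Let $\BPic_{X,D}$ be the Picard scheme of the curve obtained from $X$ by
contracting $D$ to a rational point. It is assumed in \cite{BE} that the class
of $\BPic^1_{X,D}$ lies in the maximal $l$-divisible subgroup of
$\h^1(G_k,\BPic^0_{X,D})$. We have not used this, and for non-empty $D$ it
follows from the other hypotheses. Indeed, the line bundle $\mathcal O(o)$ on
$X_{k'}$, with any trivialization along $D_{k'}$, gives a $k'$-point of
$\BPic^1_{X,D}$. So the class is killed by $[k':k]$, and the cyclic group that
it generates is $l$-divisible.
\end{rem}

\section{Purity of the homology}\label{purity}

\subsection{Proof of Theorem~\ref{pure}}

Assume (a). Then the divisors $Nz$, for $z\in S$, are linearly equivalent for
some $N\geq 1$ prime to $l$. This is all that \S\ref{end} uses, so (b) holds.

Assume (b). A section of $\Pi_U\to\Pi_X$ commutes with the projections to
$G_k$, so it maps $\Gal(L_X/\Kb)$ into $\Gal(L_U/\Kb)$. This restriction is
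$G_k$-equivariant, because both actions are induced by conjugation. So (c)
holds.

Assume (c). Let $J$ be the Jacobian of $X$, and fix $z,w\in S$ and a power $m$
of $l$. For $Y=X$ or $U$, put
\[
V_Y=\{g\in\Kb^*:\ m\mid v_x(g)\text{ for all }x\in Y(\kb)\}\big/(\Kb^*)^m .
\]
By \eqref{kummer}, the Kummer pairing identifies the $G_k$-module $V_Y$ with
the group of continuous homomorphisms $\Gal(L_Y/\Kb)\to\mu_m$. So (c) gives a
$G_k$-equivariant retraction $\rho:V_U\to V_X$ of the inclusion
$V_X\subset V_U$.

As $J(\kb)$ is divisible, there are $g\in\Kb^*$ and a divisor $B$ of degree $0$
on $X_\kb$ with
\[
\dv g=z-w-mB .
\]
The class of $g$ lies in $V_U$. Dividing $g$ by a representative of $\rho(g)$
changes only $B$ in this formula, so we may assume that $\rho(g)=1$. For
$\sigma\in G_{k'}$ we have $\dv(\sigma(g)/g)=m(B-\sigma B)$. Thus the class of
$\sigma(g)/g$ lies in $V_X$. It also lies in the kernel of $\rho$, so it is
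trivial. Writing $\sigma(g)/g=h^m$ with $h\in\Kb^*$, we get
$B-\sigma B=\dv h$. Hence the class of $B$ lies in $J(\kb)^{G_{k'}}=J(k')$, and
the class of $z-w$ lies in $mJ(k')$.

This holds for every power $m$ of $l$. Since $k'$ is finitely generated over
$\mathbb Q$, the group $J(k')$ is finitely generated, by the
Mordell--Weil--N\'eron theorem \cite{LN}. In a finitely generated abelian
group, an element divisible by every power of $l$ has finite order prime to
$l$. So (a) holds. \qed

\subsection{Examples}

\subsubsection{Curves with a rational cusp}

Suppose that $o$ is $k$-rational, and that an integer $N\geq1$ prime to $l$
kills the classes of all the $z-o$, for $z\in S$. Then Proposition~\ref{split}
applies with $E=No$, with no condition on the fields of definition of the other
cusps. This covers the modular curves $X_1(p)$ and $X_{split}(p)$ considered in
\cite{BE}, for every $l$ not dividing the order of the cuspidal divisor class
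group, which is finite by the Manin--Drinfeld theorem.

\subsubsection{A conic}

In general the condition $l\nmid[k':k]$ cannot be removed from
Theorem~\ref{main}. Take $k=\mathbb Q$ and $l=2$. Let $U$ be the affine conic
$x^2+y^2=-1$, and let $X$ be its projective closure. The two cusps are defined
over $k'=\mathbb Q(i)$, the hypothesis on $\BPic^N_{X/k}$ holds with $N=1$, and
$\Pi_X=G_{\mathbb Q}$. A section of $\Pi_U\to\Pi_X$ would send complex
conjugation to an involution $\gamma$ of $L_U$ over $K$ with $\gamma(i)=-i$.
The unit $x+iy$ has a square root $r\in L_U$, and
$(r\gamma(r))^2=x^2+y^2=-1$. So $r\gamma(r)=\pm i$. But $\gamma$ fixes
$r\gamma(r)$, which is a contradiction.

\begin{thebibliography}{SGA1}

\bibitem[BE14]{BE}
N.~Borne and M.~Emsalem, \emph{Un crit\`ere d'\'epointage des sections
$l$-adiques}, Bull. Soc. Math. France \textbf{142} (2014), 465--487;
arXiv:1201.4589. Theorem numbers refer to the arXiv version.

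\bibitem[BES15]{BES}
N.~Borne, M.~Emsalem and J.~Stix, \emph{Lifting Galois sections along torsors},
Math. Nachr. \textbf{288} (2015); arXiv:1301.4429.

\bibitem[CTS87]{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La descente sur les
vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[EW10]{EW}
H.~Esnault and O.~Wittenberg, \emph{On abelian birational sections},
J. Amer. Math. Soc. \textbf{23} (2010), 713--724; arXiv:0902.1143.

\bibitem[HS09]{HS}
D.~Harari and T.~Szamuely, \emph{Galois sections for abelianized fundamental
groups}, Math. Ann. \textbf{344} (2009), 779--800; arXiv:0808.2556.

\bibitem[Jan90]{Jan}
U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in
Math. \textbf{1400}, Springer, 1990.

\bibitem[LN59]{LN}
S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over
function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

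\bibitem[Sai10]{Sai}
M.~Sa\"idi, \emph{Good sections of arithmetic fundamental groups},
arXiv:1010.1313.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture
Notes in Math. \textbf{224}, Springer, 1971.

\end{thebibliography}
\end{document}
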